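\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Ideals of $L^p$-operator crossed products]{Ideals of $L^p$-Operator Crossed Products and the Effros--Hahn Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

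\begin{abstract}
Fix $1\leq p<\infty$, and let an amenable locally compact Hausdorff groupoid with a Haar system act on a bundle of $L^p$-operator algebras with contractive approximate identities. We determine all closed ideals of the reduced crossed product in terms of the isotropy groups. Each is an intersection of induced ideals, and restriction to the isotropy groups is a bijection onto the invariant semicontinuous families of ideals. In the separable case, each primitive ideal is induced from a single isotropy group. This $L^p$ form of the Effros--Hahn conjecture is optimal: for every $p\neq2$, an action of a metabelian group on the circle has a primitive ideal that is not induced from any primitive ideal. The main tool is a formula that localizes the norm to compact pieces of single orbits.
\end{abstract}

\maketitle

\section{Introduction}

Imprimitivity theorems make it possible to induce ideals of a crossed product from stabilizers. Effros and Hahn \cite{EH} conjectured that, for an amenable transformation group, this produces every primitive ideal of the $C^*$-crossed product. The conjecture was proved by Gootman and Rosenberg \cite{GR}, building on work of Sauvageot \cite{Sau}, and was extended to groupoids by Renault \cite{Ren} and by Ionescu and Williams \cite{IW1}. To describe all ideals one must also know how the stabilizers fit together. Williams did this for abelian groups \cite{Wil}, and Christensen and Neshveyev for \'etale groupoids with isotropy of local polynomial growth \cite{CN2}; see also \cite{CN1}.

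For $L^p$-operator algebras, imprimitivity theorems are recent. Chung, Delf\'in, and Wang treated \'etale groupoids \cite{CDW}, Chung treated discrete groups with coefficients \cite{Chung}, and Chung and Du studied induction of ideals along Morita equivalences \cite{CD2}. The known results on ideal structure concern discrete groups or \'etale groupoids, mostly under a freeness hypothesis. They include Phillips' simplicity theorem \cite{Phi}, the work of Bardadyn, Kwa\'sniewski, and McKee \cite{BK,BKM}, and the study of $\ell^p$ uniform Roe algebras in \cite{CD1}. Here we allow arbitrary amenable groupoids with Haar system, with arbitrary isotropy and with coefficients.

The $C^*$-proofs realize an ideal as the kernel of a Hilbert space representation and then disintegrate that representation. For $p\neq2$, a quotient of an $L^p$-operator algebra need not be an $L^p$-operator algebra \cite{GT}. Moreover, an ideal need not have an approximate identity or be an intersection of primitive ideals. We therefore work directly with quotient norms.

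The argument has two steps. First, if $C$ is a compact piece of one orbit, then cutting an element down to smaller and smaller neighborhoods of $C$ gives, in the limit, a norm that can be computed on that orbit. An imprimitivity theorem then transfers the problem to the isotropy group. Second, averaging a partition of unity over the groupoid makes it almost central, with an error that does not depend on how fine the partition is. Approximations found near individual orbits can thus be glued without increasing the norm. Such partitions of unity are familiar from operator norm localization and limit operator theory \cite{CTWY,LS,SW}, and we borrow the idea from there.

In the following statements, $1\leq p<\infty$ and $\cG$ is an amenable locally compact Hausdorff groupoid with a Haar system and unit space $X$. It acts on an upper semicontinuous bundle $\cB$ whose fibers $B_x$ are $L^p$-operator algebras with contractive approximate identities. We put
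\[
 A=F^p_{\red}(\cG,\cB),\qquad A_x=F^p_{\red}(\cG_x^x,B_x).
\]
The maps $\Res_x$, from ideals of $A$ to ideals of $A_x$, and $\Ind_x$, in the opposite direction, are defined in Section~2.

\begin{thmA}\leavevmode
\begin{enumerate}
\item Every closed ideal $I$ of $A$ satisfies $I=\bigcap_{x\in X}\Ind_x\Res_xI$. More precisely,
\[
 \|a+I\|=\sup_{x\in X}\|a+\Ind_x\Res_xI\|\qquad(a\in A).
\]
\item If $\cG$ is second countable and $\Gamma_0(X,\cB)$ is separable, then every primitive ideal $P$ of $A$ equals $\Ind_x\Res_xP$ for some $x\in X$.
\item If $J$ is a primitive ideal of $A_x$, then $\Ind_xJ$ is primitive.
\end{enumerate}
\end{thmA}

We can also say which families of ideals occur. Semicontinuity below means that the norm modulo $J_x$, measured on a compact piece of the orbit of $x$, is upper semicontinuous in $x$; see \eqref{eq:nC}.

\begin{thmB}
The map $I\mapsto(\Res_xI)_{x\in X}$ is an order isomorphism from the closed ideals of $A$ onto the invariant semicontinuous families of closed ideals $J_x\subseteq A_x$. Its inverse is $(J_x)\mapsto\bigcap_x\Ind_xJ_x$.
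\end{thmB}

For groupoid $C^*$-algebras, the inducing ideal in Theorem~A(2) can be chosen primitive. This is special to $p=2$.

\begin{thmC}\leavevmode
\begin{enumerate}
\item Let a locally compact abelian group $G$ act on a locally compact Hausdorff space $X$, both second countable. The primitive ideals of $F^p_{\red}(G\ltimes X)$ are exactly those induced from kernels of characters of the algebras $F^p_{\red}(G_x)$.
\item There is an action of a countable metabelian group $G$ on $\mathbb T$, with abelian stabilizers, such that for every $p\neq2$ the algebra $F^p_{\red}(G\ltimes\mathbb T)$ has a primitive ideal that is not induced from a primitive ideal of any stabilizer.
\end{enumerate}
\end{thmC}

Part (2) uses Malliavin's method for disproving spectral synthesis \cite{Mal}. Theorem~A has purely algebraic counterparts for ample groupoids \cite{DE,Ste}. In that setting, radicals of isotropy algebras and lamplighter groups appear in the recent counterexamples \cite{Two} to Exel's version of the conjecture.

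Our stabilizers are those of points of the Hausdorff space $X$. The theorem of \cite{GR} also treats stabilizers in a non-Hausdorff primitive spectrum of the coefficient algebra, and we do not claim an analogue of that.

\subsection{Conventions and preliminaries}
Let $q$ be the exponent conjugate to $p$. If $p=1$, we set $t^{1/q}=1$ for all $t\geq0$. Scalars are complex. An \emph{ideal} is closed and two-sided, and it is \emph{primitive} if it is the annihilator of an algebraically simple left module. A product of linear subspaces means the span of the products.

The Haar system is $(\lambda^x)$, and $\lambda_x$ is the image of $\lambda^x$ under inversion, a measure on $\cG_x=s^{-1}(x)$. For $K\subseteq\cG$ and $T\subseteq X$, put $KT=r(K\cap s^{-1}(T))$. Let $S\subseteq\cG$ be compact and $\delta>0$. An \emph{$(S,\delta)$-mean} is a nonnegative $\mu\in C_c(\cG)$ such that
\begin{equation}\label{eq:mean}
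 \int\mu\,d\lambda^x\leq1,\qquad
 \int\min\{\mu(\eta),\mu(\gamma^{-1}\eta)\}\,d\lambda^{r(\gamma)}(\eta)\geq1-\delta
\end{equation}
for all $x\in X$ and $\gamma\in S$. \emph{Amenability} means that such functions exist for all $S$ and $\delta$. This is topological amenability in the sense of \cite{ADR}. It holds for $G\ltimes X$ whenever the locally compact group $G$ is amenable.

The action on $\cB$ is a continuous action by isometric algebra isomorphisms $\Theta_\gamma:B_{s(\gamma)}\to B_{r(\gamma)}$. We use two standard facts about upper semicontinuous Banach bundles over locally compact Hausdorff spaces: every element lies on a continuous section, and a compactly supported continuous section over a closed set extends to one over the whole space. See \cite[Appendix~A]{MW}.

For a matrix over $B_x$, let $\|[b_{ij}]\|$ be the supremum of the norms of $[\pi(b_{ij})]$ on $\ell^p_n(E)$, over all contractive representations $\pi$ of $B_x$ on $L^p$-spaces $E$. Degenerate representations are allowed. Taking an $\ell^p$-sum, we regard $B_x$ as an algebra of operators on one $L^p$-space $E_x$ that realizes all these norms. We identify $B_x$-valued kernels with integral operators on $E_x$-valued $L^p$-spaces. Our kernels are uniform limits of step kernels on compact sets, so their operator norms depend only on the matrix norms. In particular, the maps $\Theta_\gamma$ preserve these operator norms.

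Write $\Gamma_c=\Gamma_c(\cG,r^*\cB)$, with product
\[
 (f*f')(\gamma)=\int f(\eta)\,\Theta_\eta(f'(\eta^{-1}\gamma))\,d\lambda^{r(\gamma)}(\eta).
\]
Let $\Lambda_x(f)$ be the operator on $\cE_x=L^p(\cG_x,\lambda_x;E_x)$ with kernel
\[
 (\gamma,\eta)\longmapsto\Theta_\gamma^{-1}(f(\gamma\eta^{-1})).
\]
Then $F^p_{\red}(\cG,\cB)$ is the completion of $\Gamma_c$ for $\|f\|=\sup_x\|\Lambda_x(f)\|$. By Schur's test,
\[
 \|f\|\leq\|f\|_I:=\sup_x\max\Bigl\{\int\|f(\gamma)\|\,d\lambda^x(\gamma),\int\|f(\gamma)\|\,d\lambda_x(\gamma)\Bigr\}.
\]
For $\cB=X\times\mathbb C$ we may take $E_x=\mathbb C$, and we obtain the usual algebra $F^p_{\red}(\cG)$. The definition applied to the group $\cG_x^x$ gives $A_x$, represented on the $L^p$-space of a right Haar measure $dh$.

A bounded Borel function $\varphi$ on $X$ acts on $\cE_x$ as multiplication by $\varphi\circ r$. We write $P_C$ for the operator given by $1_C$. The formulas $\varphi f=(\varphi\circ r)f$ and $f\varphi=(\varphi\circ s)f$ make $A$ a contractive $C_b(X)$-bimodule, compatibly with each $\Lambda_x$. For compact $C\subseteq X$, put
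\[
 \cN(C)=\{\chi\in C_c(X):0\leq\chi\leq1,\ \chi=1\text{ on a neighborhood of }C\}.
\]

\section{The linking algebra of an orbit}

\begin{lem}[Approximate identity]\label{lem:cai}
The algebra $A$ has a contractive approximate identity. Hence its closed left ideals are left $C_b(X)$-modules, and its ideals are $C_b(X)$-bimodules.
\end{lem}

\begin{proof}
Let $\mathcal F\subseteq\Gamma_c$ be finite, and let $Y\subseteq X$ be a compact set containing the ranges and sources of the supports of its members. Given a neighborhood $U$ of $X$ in $\cG$, choose $0\leq k\in C_c(\cG)$ with $(\supp k)(\supp k)^{-1}\subseteq U$ and $\int k\,d\lambda^x\leq1$, with equality for $x\in Y$. Put $w(x)=\int k\,d\lambda_x$ and, for $t>0$,
\[
 e(\gamma)=\int\frac{k(\eta)k(\gamma^{-1}\eta)}{w(s(\eta))+t}\,d\lambda^{r(\gamma)}(\eta).
\]
Then $e$ is supported in $U$, $e(\gamma^{-1})=e(\gamma)$, and
\[
 \int e\,d\lambda^x=\int k(\eta)\frac{w(s(\eta))}{w(s(\eta))+t}\,d\lambda^x(\eta)\leq1.
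\]
Since $w(s(\eta))>0$ whenever $k(\eta)>0$, Dini's theorem shows that this integral tends to $1$ uniformly on $Y$ as $t\to0$. For small $U$ and then small $t$, the sections $e*f$ and $f*e$ are therefore uniformly close to $f\in\mathcal F$, with supports in a fixed compact set. So they are close to $f$ in $\|\cdot\|_I$.

For $u\in\Gamma_c(X,\cB)$, put $(uf)(\gamma)=u(r(\gamma))f(\gamma)$ and $(fu)(\gamma)=f(\gamma)\Theta_\gamma(u(s(\gamma)))$. For each $x$, the elements $f(\gamma)$ with $r(\gamma)=x$ and $\Theta_\gamma^{-1}(f(\gamma))$ with $s(\gamma)=x$, where $f\in\mathcal F$, form a compact subset of $B_x$. Choose an element of norm less than one that is an approximate unit for this set, and extend it to a section. By upper semicontinuity and compactness, the section has the same properties near $x$. A partition of unity on $Y$ gives a section $u$ of norm at most one with $uf$ and $fu$ uniformly close to $f$. Now $\|ue\|_I\leq1$, and $(ue)*f=u(e*f)$ and $f*(ue)=(fu)*e$ are close to $f$.

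If $(e_i)$ is the resulting approximate identity, then $\varphi a=\lim(\varphi e_i)a$ and $a\varphi=\lim a(e_i\varphi)$. This proves the last assertion.
\end{proof}

Fix $x\in X$ and put $H=\cG_x^x$. The quotient $M_x=\cG_x/H$ is a locally compact Hausdorff space on which $\cG$ acts continuously. Through $r$ we identify it, as a set, with the orbit of $x$. Its topology does not depend on the base point, and it may be finer than the topology inherited from $X$. We call a compact subset of $M_x$ a \emph{patch at $x$}. The patches at $x$ are exactly the sets $Kx$ with $K\subseteq\cG$ compact, and they are compact in $X$.

The group $H$ acts freely and properly on the right of the disjoint union $\Omega=\cG_x\sqcup H$, preserving the measure $\lambda_x\sqcup dh$. Consider the continuous kernels $k:\Omega\times\Omega\to B_x$ that satisfy
\begin{equation}\label{eq:equiv}
 k(\omega h,\omega'h)=\Theta_h^{-1}(k(\omega,\omega'))\qquad(h\in H)
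\end{equation}
and vanish outside $(F\times F)H$ for some compact $F$, where $H$ acts diagonally. They are bounded operators by properness and Schur's test, and they form an algebra. We write this algebra and its operator norm closure in block form as
\[
 \begin{pmatrix}D^c&V^c\\W^c&C_c(H,B_x)\end{pmatrix}
 \subseteq
 \begin{pmatrix}D&V\\W&A_x\end{pmatrix}.
\]
Multiplication by $\Lambda_x(A)$ or by $C_b(M_x)$ preserves $V$ on the left, $W$ on the right, and $D$ on both sides. Also $\theta\Lambda_x(A)\subseteq D$ for $\theta\in C_c(M_x)$. If $d\in D^c$, $v\in V^c$, and $w\in W^c$, then
\begin{equation}\label{eq:support}
 d=P_CdP_C,\qquad v=P_Cv,\qquad w=wP_C
\end{equation}
for all sufficiently large patches $C$ at $x$.

\begin{lem}[Extension from a patch]\label{lem:ext}
For $d\in D^c$ and a patch $C$ at $x$, there is $f\in\Gamma_c$ with $P_C\Lambda_x(f)=P_Cd$ and $\Lambda_x(f)P_C=dP_C$.
\end{lem}

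\begin{proof}
By \eqref{eq:equiv}, the formula $f_0(\gamma\eta^{-1})=\Theta_\gamma(d(\gamma,\eta))$ defines a section over the arrows whose range lies in the orbit of $x$. It vanishes off a compact subset of $\cG$. Write $C=r(F)$ with $F\subseteq\cG_x$ compact. The map $(\gamma,\eta)\mapsto\gamma\eta^{-1}$ from $F\times\cG_x$ onto the closed set $r^{-1}(C)$ is continuous and proper, hence a quotient map. Thus $f_0$ is continuous on $r^{-1}(C)$, and likewise on $s^{-1}(C)$. Extend it from the union of these two closed sets.
\end{proof}

The next result is the form of Green's imprimitivity theorem that we need. Its last assertion is the usual correspondence of ideals; compare \cite{CD2}.

\begin{prop}[Imprimitivity]\label{prop:imp}
We have $\overline{VW}=D$ and $\overline{WV}=A_x$, and $D$ has a contractive approximate identity. For an ideal $J$ of $A_x$, the ideal $\widetilde J=\overline{VJW}$ of $D$ is a $C_b(M_x)$-bimodule, and
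\[
 \widetilde J=\{d\in D:WdV\subseteq J\},\qquad J=\overline{W\widetilde JV}.
\]
\end{prop}

\begin{proof}
For $k\in C_c(\cG_x\times\cG_x,B_x)$, put
\[
 \sigma(k)(\gamma,\eta)=\int_H\Theta_h^{-1}\bigl(k(\gamma h^{-1},\eta h^{-1})\bigr)\,dh.
\]
If $d\in D^c$ vanishes off $(F\times F)H$, choose $c\in C_c(\cG_x)$ with $\int c(\gamma h^{-1})\,dh=1$ for $\gamma\in F$. Then $d=\sigma(k)$ for $k(\gamma,\eta)=c(\gamma)d(\gamma,\eta)$. Since $B_xB_x$ is dense in $B_x$, we can approximate $k$ uniformly, within a fixed compact support, by sums of kernels $\xi(\gamma)\xi'(\eta)$ with $\xi,\xi'\in C_c(\cG_x,B_x)$. The map $\sigma$ sends such a kernel to $vw$, where
\begin{equation}\label{eq:vw}
 v(\gamma,h)=\Theta_h^{-1}(\xi(\gamma h^{-1})),\qquad
 w(h,\eta)=\Theta_h^{-1}(\xi'(\eta h^{-1})).
\end{equation}
Schur's test now gives $\overline{VW}=D$.

Next use \eqref{eq:vw} with a scalar function $\xi=\xi'\geq0$ that is positive at $x$. The scalar kernel $wv$ is convolution by $h\mapsto\int\xi(\gamma)\xi(\gamma h)\,d\lambda_x(\gamma)$. As $\supp\xi$ shrinks to $x$, suitable multiples of these functions form an approximate identity of $L^1(H)$. For $c,c'\in C_c(H,B_x)$ we have $cw\in W^c$ and $vc'\in V^c$, so $c*c'\in\overline{WV}$. Lemma~\ref{lem:cai} for $H$ gives $\overline{WV}=A_x$.

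By Lemma~\ref{lem:ext} and \eqref{eq:support}, each $d\in D^c$ has the form $P_C\Lambda_x(f)=\Lambda_x(f)P_C$. Hence the elements $\theta\Lambda_x(e_i)$, where $\theta\in C_c(M_x)$ takes values in $[0,1]$ and equals one on larger and larger patches, form a contractive approximate identity of $D$.

Finally, $\overline{W\widetilde JV}=\overline{A_xJA_x}=J$. If $WdV\subseteq J$, then $DdD\subseteq\widetilde J$, so $d\in\widetilde J$. The bimodule property is inherited from $V$ and $W$.
\end{proof}

For ideals $I\subseteq A$ and $J\subseteq A_x$, define the ideals
\[
 \Res_xI=\overline{W\Lambda_x(I)V},\qquad
 \Ind_xJ=\{a\in A:W\Lambda_x(a)V\subseteq J\}.
\]
Thus $I\subseteq\Ind_xJ$ if and only if $\Res_xI\subseteq J$.

An arrow $\zeta$ from $x$ to $y$ identifies the linking algebras at $x$ and $y$ isometrically, through $\gamma\mapsto\gamma\zeta^{-1}$, $h\mapsto\zeta h\zeta^{-1}$, and $\Theta_\zeta$, after rescaling Haar measure. This identification carries $\Lambda_x(a)$ to $\Lambda_y(a)$ and respects multiplication by functions on the orbit. A family of ideals $J_x\subseteq A_x$ is \emph{invariant} if these identifications carry $J_x$ onto $J_y$. Every family $(\Res_xI)$ is invariant.

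Given an invariant family and a patch $C$ at $x$, define
\begin{equation}\label{eq:nC}
 n_C(a)=\inf_{d\in\widetilde J_x}\|P_C(\Lambda_x(a)-d)\|\qquad(a\in A).
\end{equation}
This seminorm is at most $\|a\|$ and does not depend on the choice of $x$ in its orbit. The family is \emph{semicontinuous} if $x\mapsto n_{Kx}(a)$ is upper semicontinuous on $X$ for all $a\in A$ and all compact $K\subseteq\cG$. We also put
\[
 N_x(a)=\sup\{n_C(a):C\text{ a patch at }x\},\qquad N(a)=\sup_{x\in X}N_x(a).
\]

\begin{lem}\label{lem:kernel}
We have $\Ind_xJ_x=\{a\in A:N_x(a)=0\}$.
\end{lem}

\begin{proof}
Suppose $N_x(a)=0$. For $w\in W^c$ and $v\in V$, \eqref{eq:support} gives $w\Lambda_x(a)v\in\overline{w\widetilde J_xv}\subseteq J_x$. Conversely, let $a\in\Ind_xJ_x$, and let $\theta\in C_c(M_x)$ equal one on a patch $C$. Since $W\theta\subseteq W$, Proposition~\ref{prop:imp} gives $\theta\Lambda_x(a)\in\widetilde J_x$. Hence $n_C(a)=0$.
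\end{proof}

\section{Localization and gluing}

\subsection{The local norm formula}

We first reduce the norm to compressions by compactly supported functions on $\cG$. This is the standard transference argument for amenability.

\begin{lem}\label{lem:window}
Let $\mu$ be an $(S,\delta)$-mean, and let $\kappa\in C_c(\cG)$ take values in $[0,1]$ and equal one on $\supp\mu$. If $f\in\Gamma_c$ is supported in $S$, then
\[
 \|f\|\leq\delta\|f\|_I+\sup_{y\in X}\|\kappa\Lambda_y(f)\kappa\|.
\]
\end{lem}

\begin{proof}
Call the supremum $R$, and fix $x$. For $\zeta,\gamma\in\cG_x$, put $\mu_\zeta(\gamma)=\mu(\gamma\zeta^{-1})$ and $\kappa_\zeta(\gamma)=\kappa(\gamma\zeta^{-1})$. Then $\int\mu_\zeta(\gamma)\,d\lambda_x(\zeta)\leq1$, and translation by $\zeta$ shows that $\|\kappa_\zeta\Lambda_x(f)\kappa_\zeta\|\leq R$. For $\xi\in C_c(\cG_x,E_x)$, let
\[
 T\xi=\int\mu_\zeta^{1/q}\kappa_\zeta\,\Lambda_x(f)(\mu_\zeta^{1/p}\xi)\,d\lambda_x(\zeta).
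\]
H\"older's inequality at each point, followed by Fubini's theorem, gives
\[
 \|T\xi\|^p\leq R^p\int\|\mu_\zeta^{1/p}\xi\|^p\,d\lambda_x(\zeta)\leq R^p\|\xi\|^p.
\]
The kernel of $T$ is that of $\Lambda_x(f)$ multiplied by
\[
 \int\kappa_\zeta(\gamma)\mu_\zeta(\gamma)^{1/q}\mu_\zeta(\eta)^{1/p}\,d\lambda_x(\zeta).
\]
This factor is at most one. Its integrand is at least $\min\{\mu_\zeta(\gamma),\mu_\zeta(\eta)\}$, so by \eqref{eq:mean} the factor is at least $1-\delta$ when $\gamma\eta^{-1}\in S$. Schur's test gives $\|\Lambda_x(f)-T\|\leq\delta\|f\|_I$.
\end{proof}

\begin{lem}\label{lem:usc}
For $f\in\Gamma_c$ and $\kappa\in C_c(\cG)$, the function $y\mapsto\|\kappa\Lambda_y(f)\kappa\|$ is upper semicontinuous.
\end{lem}

\begin{proof}
First we show that $y\mapsto\|[b_{ij}(y)]\|$ is upper semicontinuous for sections $b_{ij}\in\Gamma_c(X,\cB)$. Let $y_\nu\to y$ along an ultrafilter. The ultraproduct of the spaces $E_{y_\nu}$ is an $L^p$-space. Since $\lim\|b(y_\nu)\|\leq\|b(y)\|$ for every section $b$, the formula $b(y)\mapsto(b(y_\nu))_\nu$ defines a contractive representation of $B_y$ on it. Hence $\lim\|[b_{ij}(y_\nu)]\|\leq\|[b_{ij}(y)]\|$.

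Now fix $y_0\in X$, $\eps>0$, and a compact neighborhood $L$ of $\supp\kappa$. For $s(\gamma)=s(\eta)$, put
\[
 k(\gamma,\eta)=\kappa(\gamma)\kappa(\eta)\Theta_\gamma^{-1}(f(\gamma\eta^{-1})).
\]
Let $F=\supp\kappa\cap\cG_{y_0}$. If $F$ is empty, our function vanishes near $y_0$. Otherwise write $F$ as a union of nonempty compact sets $F_1,\dots,F_l$, and choose sections $b_{ij}$, so that
\[
 \|k(\gamma,\eta)-b_{ij}(s(\gamma))\|<\eps
\]
on $F_i\times F_j$. By upper semicontinuity and compactness, there are open sets $U_i$ with $F_i\subseteq U_i\subseteq L$ such that this holds for all $(\gamma,\eta)\in U_i\times U_j$ with a common source. Choose $0\leq\psi_i\in C_c(U_i)$, strictly positive on $F_i$, with $\sum\psi_i\leq1$ and with equality near $F$. For $y$ near $y_0$, we have $\sum\psi_i=1$ on $\supp\kappa\cap\cG_y$, and the continuous functions $t_i(y)=\int\psi_i\,d\lambda_y$ are positive.

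Pull $k$ back to the measure space $\bigsqcup_i(\cG_y,\psi_i\lambda_y)$. This does not change its operator norm. On that space it differs uniformly by at most $\eps$ from the kernel with constant blocks $b_{ij}(y)$, whose norm is
\[
 \bigl\|[t_i(y)^{1/p}t_j(y)^{1/q}b_{ij}(y)]\bigr\|.
\]
So near $y_0$ our function is within $\eps\sup_y\lambda_y(L)$ of an upper semicontinuous function. Let $\eps\to0$.
\end{proof}

\begin{prop}[Local norm formula]\label{prop:local}
Let $C$ be a patch at $x$. Then
\[
 \inf_{\chi\in\cN(C)}\|\chi a\|=\|P_C\Lambda_x(a)\|\qquad(a\in A).
\]
Moreover, $P_C\Lambda_x(A)=P_CD$. For $T\in P_CD$ and $\eps>0$, there is $c\in A$ with $P_C\Lambda_x(c)=T$ and $\|c\|<\|T\|+\eps$.
\end{prop}

\begin{proof}
Since $P_C\Lambda_x(\chi a)=P_C\Lambda_x(a)$, the inequality $\geq$ is clear. For the converse we may assume $a=f\in\Gamma_c$. Let $t>\|P_C\Lambda_x(f)\|$ and $\delta>0$, and take $\kappa$ as in Lemma~\ref{lem:window} for $S=\supp f$.

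For every $y\in X$ we have $\|P_C\Lambda_y(f)\|<t$: this operator is zero if $y$ lies outside the orbit of $x$, and otherwise it has the same norm as $P_C\Lambda_x(f)$. Also
\[
 \|\kappa(\chi-P_C)\Lambda_y(f)\kappa\|
 \leq\|f\|_\infty\,\|\kappa\cdot((\chi-1_C)\circ r)\|_{L^p(\lambda_y)}\,\|\kappa\|_{L^q(\lambda_y)}.
\]
As $p<\infty$, outer regularity lets us make the right side arbitrarily small with $\chi\in\cN(C)$. So there is $\chi_y\in\cN(C)$ with $\|\kappa\Lambda_z(\chi_yf)\kappa\|<t$ for $z=y$. By Lemma~\ref{lem:usc}, this holds for all $z$ in a neighborhood of $y$. Cover $s(\supp\kappa)$ by finitely many of these neighborhoods, and let $\chi$ be the product of the corresponding $\chi_y$. Then $\|\kappa\Lambda_z(\chi f)\kappa\|<t$ for every $z\in X$. Lemma~\ref{lem:window} gives $\|\chi f\|\leq\delta\|f\|_I+t$, which proves the formula.

The element $a-\chi a$ lies in the kernel of the contraction $a\mapsto P_C\Lambda_x(a)$. By the formula, this contraction induces an isometry on the quotient by its kernel. Its range is therefore closed. The range contains $P_CD^c$ by Lemma~\ref{lem:ext}, and it lies in $P_CD$ because $\theta\Lambda_x(A)\subseteq D$ for $\theta\in C_c(M_x)$. The remaining assertions follow.
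\end{proof}

\subsection{Averaged partitions of unity}

The next lemma will be used both on the unit space and on single orbits. Its error term does not depend on the functions $\chi_y$.

\begin{lem}[Gluing]\label{lem:glue}
Let $M$ be $X$ or one of the spaces $M_x$. Let $\mu$ be an $(S,\delta)$-mean with support $K$, let $Y\subseteq M$ be compact, and put
\[
 \omega_Y(z)=\int_{\{\eta\,:\,s(\eta)\notin Y\}}\mu(\eta)\,d\lambda^z(\eta).
\]
For each $y\in Y$, let $\chi_y\in C_c(M)$ take values in $[0,1]$ and equal one on a neighborhood of $Ky$ in $M$. Then there are finitely many $y_i\in Y$ and $\alpha_i,\beta_i\in C_b(M)$ with the following properties.
\begin{enumerate}
\item[(a)] For $z\in M$ and bounded operators $T_i$ on $\cE_z$,
\[
 \Bigl\|\sum_i\alpha_iT_i\beta_i\Bigr\|\leq\max_i\|T_i\|.
\]
\item[(b)] The function $m(\gamma)=\sum_i(\alpha_i\chi_{y_i})(r(\gamma))\,\beta_i(s(\gamma))$ satisfies
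\begin{equation}\label{eq:m}
 0\leq1-m(\gamma)\leq\delta+\omega_Y(r(\gamma))\qquad(\gamma\in S,\ r(\gamma)\in M).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since $K$ is compact and the action is continuous, each $y\in Y$ has an open neighborhood $U_y\subseteq M$ with $\chi_y=1$ on $KU_y$. Choose finitely many $y_i$ and $0\leq\varphi_i\in C_c(U_{y_i})$ with $\sum\varphi_i\leq1$ and with equality on $Y$. The functions
\[
 \overline\varphi_i(z)=\int\mu(\eta)\varphi_i(s(\eta))\,d\lambda^z(\eta)
\]
are continuous on $M$ and have sum at most one. Also $\chi_{y_i}=1$ wherever $\overline\varphi_i>0$. Put $\alpha_i=\overline\varphi_i^{\,1/q}$ and $\beta_i=\overline\varphi_i^{\,1/p}$. By H\"older's inequality,
\[
 \Bigl\|\sum_i\alpha_iT_i\beta_i\xi\Bigr\|^p\leq\sum_i\|T_i\beta_i\xi\|^p\leq\max_i\|T_i\|^p\,\|\xi\|^p,
\]
and also $m\leq1$. By left invariance of the Haar system,
\[
 \overline\varphi_i(s(\gamma))=\int\mu(\gamma^{-1}\eta)\varphi_i(s(\eta))\,d\lambda^{r(\gamma)}(\eta).
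\]
Therefore
\begin{align*}
 m(\gamma)&\geq\sum_i\min\{\overline\varphi_i(r(\gamma)),\overline\varphi_i(s(\gamma))\}\\
 &\geq\int\min\{\mu(\eta),\mu(\gamma^{-1}\eta)\}\sum_i\varphi_i(s(\eta))\,d\lambda^{r(\gamma)}(\eta).
\end{align*}
For $\gamma\in S$, the last integral is at least $1-\delta-\omega_Y(r(\gamma))$.
\end{proof}

\section{Induced ideals and primitive ideals}

\subsection{The distance to an ideal}

In this subsection $I$ is an ideal of $A$, and $n_C$, $N_x$, and $N$ refer to the family $J_x=\Res_xI$.

\begin{lem}\label{lem:res}
For every patch $C$ and every $a\in A$,
\[
 n_C(a)=\inf\{\|\chi(a-b)\|:b\in I,\ \chi\in\cN(C)\}.
\]
In particular, the family $(\Res_xI)$ is semicontinuous.
\end{lem}

\begin{proof}
Let $C$ be a patch at $x$. By Proposition~\ref{prop:local}, it suffices to show that $P_C\Lambda_x(I)$ and $P_C\widetilde J_x$ have the same closure. One inclusion follows from $I\subseteq\Ind_xJ_x$ and Lemma~\ref{lem:kernel}.

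For the other, note that $\widetilde J_x$ is the closed span of the elements $d\Lambda_x(b)d'$ with $d,d'\in D$ and $b\in I$. As $d\Lambda_x(b)\in D$, there is a patch $C'$ at $x$ with $\|d\Lambda_x(b)(1-P_{C'})\|<\eps$. By Proposition~\ref{prop:local}, choose $c,c'\in A$ with
\[
 P_C\Lambda_x(c)=P_Cd,\qquad P_{C'}\Lambda_x(c')=P_{C'}d',\qquad\|c'\|\leq\|d'\|+1.
\]
Then $cbc'\in I$, and
\[
 P_C\Lambda_x(cbc')-P_Cd\Lambda_x(b)d'
 =P_Cd\Lambda_x(b)(1-P_{C'})(\Lambda_x(c')-d')
\]
has norm at most $\eps(2\|d'\|+1)$. This proves the formula.

Semicontinuity follows because a function in $\cN(Kx)$ belongs to $\cN(Ky)$ for all $y$ near $x$.
\end{proof}

\begin{lem}\label{lem:dist}
Let $f\in\Gamma_c$ have support $S$, let $\mu$ be an $(S,\delta)$-mean, and let $t>0$. Suppose that $N_y(f)<t$ for all $y$ in a compact set $Y\subseteq X$. Then there is $m\in C_b(\cG)$ satisfying \eqref{eq:m} such that the pointwise product $mf$ has $\|mf+I\|\leq t$.
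\end{lem}

\begin{proof}
Let $K=\supp\mu$. For $y\in Y$, Lemma~\ref{lem:res} gives $b_y\in I$ and $\chi_y\in\cN(Ky)$ with $\|\chi_y(f-b_y)\|<t$. Apply Lemma~\ref{lem:glue} with $M=X$. The element $b=\sum_i\alpha_i\chi_{y_i}b_{y_i}\beta_i$ lies in $I$ by Lemma~\ref{lem:cai}, and
\[
 \|mf-b\|=\Bigl\|\sum_i\alpha_i\chi_{y_i}(f-b_{y_i})\beta_i\Bigr\|\leq t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
By Lemma~\ref{lem:kernel},
\[
 N_x(a)\leq\|a+\Ind_x\Res_xI\|\leq\|a+I\|.
\]
It remains to show $\|a+I\|\leq N(a)$, and we may assume $a=f\in\Gamma_c$. Let $t>N(f)$, and apply Lemma~\ref{lem:dist} with $Y=s(\supp\mu)$. Then $\omega_Y=0$, so $\|f-mf\|\leq\delta\|f\|_I$. Hence $\|f+I\|\leq t+\delta\|f\|_I$. Let $\delta\to0$ and $t\to N(f)$.
\end{proof}

\subsection{Primitive ideals}

To pass from all orbits to a single one we use an extreme functional, as de Branges did in his proof of the Stone--Weierstrass theorem \cite{dB}.

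\begin{proof}[Proof of Theorem A(2)]
Write $P$ as the annihilator of $A/L$, where $L$ is a maximal modular left ideal. Then $L$ is closed and $P\subseteq L$. By the Krein--Milman theorem, the unit ball of $L^\perp\subseteq A^*$ has an extreme point $\phi$, and $\|\phi\|=1$.

For $f\in\Gamma_c$, the functional $\psi\mapsto\phi(\psi f)$ on $C_0(\cG)$, with pointwise multiplication, is bounded by $\|f\|_I$. It is thus a finite complex measure $\phi_f$ on $\supp f$. The map $f\mapsto\phi_f$ is linear, $\phi_{\psi f}=\psi\phi_f$, and $\phi(f)=\phi_f(\cG)$. Call a Borel set $T\subseteq X$ \emph{null} if $|\phi_f|(r^{-1}(T))=0$ for all $f$. Countable unions of null sets are null, and $X$ is not null.

We claim that an invariant Borel set $T$ is null or has null complement $T'$. Put $\phi^T(f)=\phi_f(r^{-1}(T))$, so that $\phi=\phi^T+\phi^{T'}$. Given finitely many sections $f$, choose compact sets $C\subseteq T$ and $C'\subseteq T'$ whose union carries almost all the mass of the measures $r_*|\phi_f|$ and $s_*|\phi_f|$. Choose $\chi\in\cN(C)$ and $\chi'\in\cN(C')$ with disjoint supports. Since $r^{-1}(T)=s^{-1}(T)$, both $\phi(\chi f)$ and $\phi(\chi f\chi)$ approximate $\phi^T(f)$, and similarly for $T'$. Disjointness of the supports gives
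\[
 \|\chi f\chi+\chi'f'\chi'\|\leq\max\{\|f\|,\|f'\|\}.
\]
Hence $\phi^T$ and $\phi^{T'}$ are bounded, and $\|\phi^T\|+\|\phi^{T'}\|=1$. They are weak$^*$ limits of functionals $a\mapsto\phi(\chi a)$, so they belong to $L^\perp$ by Lemma~\ref{lem:cai}. If both were nonzero, extremality would make each a nonzero multiple of $\phi$. Every $\phi_f$ would then be carried by both $r^{-1}(T)$ and $r^{-1}(T')$, which is impossible. So one of them vanishes, and the identity $\phi_{\psi f}=\psi\phi_f$ shows that the corresponding set is null. This proves the claim.

Now form the seminorms $N_x$ for $I=P$. For $a\in A$, the function $x\mapsto N_x(a)$ is invariant. It is Borel, being the supremum of the functions $n_{K_jx}(a)$ along a compact exhaustion $(K_j)$ of $\cG$. By the claim, it is constant off an invariant null set. As $A$ is separable and $N_x\leq\|\cdot\|$, there is an invariant Borel set $T$ with null complement on which $N_x$ does not depend on $x$. Fix $x\in T$.

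Let $f\in\Gamma_c$, $t>N_x(f)$, and $\delta>0$, and choose a $(\supp f,\delta)$-mean $\mu$. Since $\phi$ annihilates $P$, Lemma~\ref{lem:dist} gives, for every compact $Y\subseteq T$,
\[
 |\phi(f)|\leq t+\int(\delta+\omega_Y\circ r)\,d|\phi_f|
 =t+\delta\|\phi_f\|+\nu(X\setminus Y).
\]
Here $\nu$ is the finite Borel measure on $X$ given by
\[
 \nu(E)=\iint\mu(\eta)1_E(s(\eta))\,d\lambda^{r(\gamma)}(\eta)\,d|\phi_f|(\gamma).
\]
It is carried by $T$, because $T$ is invariant with null complement. By inner regularity, $\nu(X\setminus Y)$ can be made arbitrarily small. It follows that $|\phi(a)|\leq N_x(a)$ for all $a\in A$.

By Lemma~\ref{lem:kernel}, $\phi$ annihilates $Q=\Ind_x\Res_xP$. Thus $L+Q$ is a proper left ideal, and $Q\subseteq L$ by maximality. Then $QA\subseteq L$, which means $Q\subseteq P$. The opposite inclusion always holds.
\end{proof}

For the last part, the norm control in Proposition~\ref{prop:local} plays the role that Kaplansky's density theorem has in Kadison's transitivity theorem \cite{Kad}.

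\begin{proof}[Proof of Theorem A(3)]
Let $J$ be the annihilator of a simple $A_x$-module $\mathcal M$. As a quotient of $A_x$ by a maximal modular left ideal, $\mathcal M$ is a Banach module. Fix $0\neq\xi\in\mathcal M$, and put
\[
 V_0=\{v\in V:(Wv)\xi=0\}.
\]
Then $V/V_0$ is a Banach module over both $A$ and $D$. It is nonzero because $\overline{WV}=A_x$. An element $a\in A$ annihilates it exactly when $(W\Lambda_x(a)V)\xi=0$. Since $VA_x\subseteq V$ and $A_x\xi=\mathcal M$, this says that $a\in\Ind_xJ$. We show that $V/V_0$ is a simple $A$-module.

Let $v\in V\setminus V_0$. The submodule $(Wv)\xi$ is nonzero, so $(wv)\xi=\xi$ for some $w\in W$. For any $v'\in V$, the element $d=v'w$ of $D$ satisfies $dv-v'\in V_0$ and $\|d\|\leq\|w\|\|v'\|$.

For $d\in D$ and $\eps>0$, there is $a\in A$ with $\|a\|\leq\|d\|+\eps$ and $\|\Lambda_x(a)v-dv\|\leq\eps$. Because of the bound on $\|a\|$, it suffices to check this for $d\in D^c$ and $v\in V^c$. Take $C$ as in \eqref{eq:support} and $f$ as in Lemma~\ref{lem:ext}. Then $\Lambda_x(\chi f)v=\chi dv=dv$ for all $\chi\in\cN(C)$, and Proposition~\ref{prop:local} gives $\|\chi f\|\leq\|d\|+\eps$ for a suitable $\chi$.

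Consequently, for every $e\in V/V_0$ there is $a\in A$ with
\[
 \|a\|\leq(\|w\|+1)\|e\|,\qquad\|a\cdot(v+V_0)-e\|\leq\tfrac12\|e\|.
\]
Applying this to the successive remainders and summing the series, we obtain $A\cdot(v+V_0)=V/V_0$.
\end{proof}

\section{The lattice of closed ideals}

Let $(J_x)$ be an invariant semicontinuous family, with seminorms $n_C$ and $N$. By Lemma~\ref{lem:kernel}, the kernel of $N$ is
\[
 I=\bigcap_x\Ind_xJ_x.
\]
We must show that $I$ is large enough to restrict onto each $J_x$. Since $\widetilde J_x$ is a $C_b(M_x)$-bimodule, we have $n_C(\varphi a)\leq\|\varphi\|_\infty n_C(a)$ for $\varphi\in C_b(X)$. For the same reason, Lemma~\ref{lem:glue}(a) with $M=X$, applied to operators $P_C(\Lambda_x(a_i)-d_i)$ with $d_i\in\widetilde J_x$, gives
\begin{equation}\label{eq:convex}
 N\Bigl(\sum_i\alpha_ia_i\beta_i\Bigr)\leq\max_iN(a_i).
\end{equation}

\begin{lem}\label{lem:localN}
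For every patch $C$ and $a\in A$, we have $\inf_{\chi\in\cN(C)}N(\chi a)\leq n_C(a)$.
\end{lem}

\begin{proof}
We may assume $a=f\in\Gamma_c$. Let $S=\supp f$, let $\mu$ be an $(S,\delta)$-mean with support $K$, and let $L$ be a compact neighborhood of $K$. We first show that
\begin{equation}\label{eq:windowN}
 N(f')\leq\delta\|f'\|_I+\sup_{y\in X}n_{Ly}(f')
\end{equation}
for all $f'\in\Gamma_c$ supported in $S$. Let $t$ exceed the supremum, and let $C'$ be a patch at some $z$. The set $Y=K^{-1}C'$ is compact in $M_z$, and $\omega_Y$ vanishes on $C'$. For $y\in Y$, the set $Ly$ is a neighborhood of $Ky$ in $M_z$. Choose $\theta_y\in C_c(M_z)$ with values in $[0,1]$, equal to one near $Ky$ and zero off $Ly$. Choose $d_y\in\widetilde J_z$ with $\|P_{Ly}(\Lambda_z(f')-d_y)\|<t$. Apply Lemma~\ref{lem:glue} on $M_z$ to the functions $\theta_y$. Then $d=\sum_i\alpha_i\theta_{y_i}d_{y_i}\beta_i$ lies in $\widetilde J_z$, and parts (a) and (b), with Schur's test, give
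\[
 \|P_{C'}(\Lambda_z(f')-d)\|\leq\delta\|f'\|_I+t.
\]
This proves \eqref{eq:windowN}.

Now let $C$ be a patch at $x$, and let $t>n_C(f)$. We claim that for each $y\in X$ there is $\chi_y\in\cN(C)$ with $n_{Ly}(\chi_yf)<t$. If $y$ lies outside the orbit of $x$, choose $\chi_y$ vanishing on $Ly$. Otherwise choose $d\in\widetilde J_x$ with $\|P_C(\Lambda_x(f)-d)\|<t$. Proposition~\ref{prop:local} gives $c\in A$ with
\[
 P_{C\cup Ly}\Lambda_x(c)=P_{C\cup Ly}(\Lambda_x(f)-d),
\]
and then $\chi_y\in\cN(C)$ with $\|\chi_yc\|<t$. As $\chi_yd\in\widetilde J_x$, we get $n_{Ly}(\chi_yf)\leq\|\chi_yc\|<t$.

By semicontinuity, $n_{Lz}(\chi_yf)<t$ for all $z$ near $y$. Cover $s(L)$ by finitely many such neighborhoods, and let $\chi$ be the product of the corresponding $\chi_y$. Then \eqref{eq:windowN} gives $N(\chi f)\leq\delta\|f\|_I+t$.
\end{proof}

\begin{prop}[Quotient norm]\label{prop:quot}
For all $a\in A$, we have $\|a+I\|=N(a)$.
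\end{prop}

\begin{proof}
Only $\leq$ needs proof. We claim that for $a\in A$ and $\eps>0$ there is $c\in A$ with
\begin{equation}\label{eq:step}
 \|c\|\leq N(a)+\eps,\qquad N(a-c)\leq\eps.
\end{equation}
By density we may assume $a=f\in\Gamma_c$. Choose a $(\supp f,\delta)$-mean with support $K$, where $\delta\|f\|_I<\eps/2$. For $y\in Y=s(K)$, choose $d\in\widetilde J_y$ such that $P_{Ky}(\Lambda_y(f)-d)$ has norm less than $N(f)+\eps$. Lifting this operator by Proposition~\ref{prop:local} gives $c_y\in A$ with
\[
 \|c_y\|<N(f)+\eps,\qquad n_{Ky}(f-c_y)=0.
\]
By Lemma~\ref{lem:localN}, there is $\chi_y\in\cN(Ky)$ with $N(\chi_y(f-c_y))<\eps/2$. Apply Lemma~\ref{lem:glue} with $M=X$, and put $c=\sum_i\alpha_i\chi_{y_i}c_{y_i}\beta_i$. Then $\|c\|\leq N(f)+\eps$. Also $\|f-mf\|<\eps/2$ by \eqref{eq:m}, and $N(mf-c)\leq\eps/2$ by \eqref{eq:convex}. This proves \eqref{eq:step}.

Put $a_0=a$. For $j\geq0$, apply \eqref{eq:step} to $a_j$ with tolerance $2^{-j}\eps$ to obtain $c_j$, and put $a_{j+1}=a_j-c_j$. The series $c=\sum_jc_j$ converges, $\|c\|\leq N(a)+4\eps$, and $N(a-c)=0$. Thus $a-c\in I$.
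\end{proof}

\begin{proof}[Proof of Theorem B]
The families $(\Res_xI)$ are invariant and semicontinuous by Lemma~\ref{lem:res}, and they determine $I$ by Theorem~A(1). Both maps in the statement preserve inclusions. It remains to prove $\Res_xI=J_x$ for $(J_x)$ and $I$ as in this section. The inclusion $\subseteq$ holds by definition.

Let $d\in\widetilde J_x$, and let $C$ be a patch at $x$. Choose $a\in A$ with $P_C\Lambda_x(a)=P_Cd$. Then $n_C(a)=0$. By Lemma~\ref{lem:localN} and Proposition~\ref{prop:quot}, we can make $\|\chi a+I\|$ arbitrarily small with $\chi\in\cN(C)$. Since $P_C\Lambda_x(\chi a)=P_Cd$, it follows that $P_Cd\in\overline{P_C\Lambda_x(I)}$. By \eqref{eq:support}, $wdv\in\Res_xI$ for all $w\in W^c$ and $v\in V$. Proposition~\ref{prop:imp} now gives $J_x\subseteq\Res_xI$.
\end{proof}

\begin{cor}
If $\cG$ is amenable and principal, the ideals of $F^p_{\red}(\cG)$ correspond bijectively to the open invariant subsets of $X$. In particular, a free action of an amenable locally compact group has a simple reduced $L^p$ crossed product exactly when it is minimal.
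\end{cor}

\begin{proof}
Here $A_x=\mathbb C$, so an invariant family is given by the invariant set $U=\{x:J_x=\mathbb C\}$. We have
\[
 n_{Kx}(a)=1_{X\setminus U}(x)\,\|P_{Kx}\Lambda_x(a)\|.
\]
The second factor is upper semicontinuous by Lemma~\ref{lem:res} for $I=0$. So the family is semicontinuous if $U$ is open.

Conversely, let $x\in U$, choose $0\leq f\in C_c(\cG)$ with $f(x)>0$, and let $K=\supp f$. The function
\[
 y\longmapsto\iint f(\gamma)f(\gamma\eta^{-1})f(\eta)\,d\lambda_y(\gamma)\,d\lambda_y(\eta)
\]
is continuous and positive at $x$. Thus $\|P_{Ky}\Lambda_y(f)\|$ is bounded below near $x$, and semicontinuity forces $U$ to contain a neighborhood of $x$.
\end{proof}

\section{Abelian stabilizers}

\subsection{Abelian groups}

\begin{proof}[Proof of Theorem C(1)]
The induced ideals in the statement are primitive by Theorem~A(3). Conversely, let $P$ be the annihilator of a simple module $A/L$. By Theorem~A(2), $P=\Ind_xJ$ with $J=\Res_xP$, and $J\neq A_x$ because $P\neq A$.

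For $h\in G_x$, let $u_h$ be the canonical multiplier of $A$. On $\cE_x=L^p(G)$ it is translation by $h$. Since $G$ is abelian, \eqref{eq:equiv} says that translation by $h$ commutes with the linking algebra, and it also commutes with $\Lambda_x(A)$. Hence $u_ha-au_h\in\ker\Lambda_x\subseteq P$. The approximate identity gives $u_hL\subseteq L$, so $u_h$ defines a module endomorphism of $A/L$. By Schur's lemma for Banach algebras it is a scalar $\omega(h)$. Thus $u_ha-\omega(h)a\in P$ for all $a$.

By Lemma~\ref{lem:ext} and \eqref{eq:support}, $\overline{W\Lambda_x(A)V}=\overline{WDV}=A_x$. It follows that translation by $h$ acts on $A_x/J$ as the scalar $\omega(h)$. Integrating, we see that every element of $A_x$ acts on $A_x/J$ as a scalar. This defines a character of $A_x$, and its kernel is $J$ because $A_x$ has an approximate identity.
\end{proof}

\subsection{A metabelian counterexample}

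Assume $p\neq2$, and put $\varrho=\max\{p,q\}\in(2,\infty]$. Let $\Sigma=\bigoplus_{j\geq1}\mathbb Z/2\mathbb Z$, with standard generators $g_j$. Juxtaposition denotes convolution, and $\tau$ is the coefficient at the identity. As every element of $\Sigma$ is its own inverse, $\tau(c\psi)=\sum_gc(g)\psi(g)$. The next lemma is Malliavin's construction \cite{Mal}, carried out in $\ell^\varrho$.

\begin{lem}\label{lem:mal}
There are $z\in\ell^1(\Sigma)$, $\psi\in\ell^\varrho(\Sigma)$, and a character $\omega$ of $\ell^1(\Sigma)$ such that
\[
 z^2\psi=0,\qquad\tau(z\psi)=1,\qquad\omega(z)=0.
\]
\end{lem}

\begin{proof}
Let $f=\sum_jj^{-2}g_j$. For real $u$,
\[
 e^{iuf}=\prod_j\bigl(\cos(u/j^2)+i\sin(u/j^2)g_j\bigr).
\]
Its $\ell^\varrho$-norm is the product of the $\ell^\varrho$-norms of the vectors $(\cos(u/j^2),\sin(u/j^2))$. Since $\varrho>2$, these are all at most one, and at most a constant $\vartheta<1$ when $\pi/6\leq|u|/j^2\leq\pi/3$. At least $0.4\sqrt{|u|}-1$ indices satisfy this condition. Hence $\|e^{iuf}\|_\varrho$ decays faster than every power of $|u|$.

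The function $u\mapsto\tau(e^{iuf})$ is continuous and integrable, and equals one at $u=0$. Its Fourier transform is therefore nonzero at some $t\in\mathbb R$. Put
\[
 z=f-t,\qquad\psi=\int_{\mathbb R}u\,e^{iuz}\,du\in\ell^\varrho(\Sigma).
\]
Integration by parts gives $z\psi=i\int e^{iuz}\,du$ and $z^2\psi=0$. By the choice of $t$ we have $\tau(z\psi)\neq0$, and we rescale $\psi$. Finally, $z$ is not invertible in $\ell^1(\Sigma)$, since $z^2\psi=0$ and $\psi\neq0$. So some character vanishes at $z$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
Let $H=\bigoplus_{k\in\mathbb Z}\Sigma$ and $G=H\rtimes\mathbb Z$, where the generator $\sigma$ of $\mathbb Z$ shifts the coordinates. Let $H$ act trivially on $\mathbb T$, and let $\sigma$ act by an irrational rotation. Every stabilizer is $H$. The algebra $A=F^p_{\red}(G\ltimes\mathbb T)$ is unital and contains $\ell^1(G)$ contractively. Let $z_k\in\ell^1(H)$ be the copy of $z$ in the $k$th coordinate, so that $\sigma z_k\sigma^{-1}=z_{k+1}$.

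For $n\geq1$, define a functional on $\ell^1(H)$ by
\[
 \Psi_n(c)=\sum_{h\in H}c(h)\prod_{0\leq k<n}\psi(h_k)\prod_{k\notin[0,n)}\omega(h_k).
\]
By Lemma~\ref{lem:mal}, it vanishes on $z_k^2\ell^1(H)$ for every $k\in\mathbb Z$, and $\Psi_n(z_0\cdots z_{n-1})=1$.

We claim that $\Psi_n$ has norm at most $\|\psi\|_\varrho^n$ on $F^p_{\red}(H)$. A finitely supported $c$ is supported in $\Sigma^n\times F$, where $F$ is a finite subgroup of the remaining coordinates. Let $c'=(\mathrm{id}\otimes\omega)(c)$, a function on $\Sigma^n$. Convolution by $c$ sends $\xi\otimes\omega|_F$ to $(c'\xi)\otimes\omega|_F$, so $\|c'\|\leq\|c\|$ for the reduced norms. The $\ell^p$-norm of a column and the $\ell^q$-norm of a row are bounded by the operator norm. Hence $\|c'\|_{\min\{p,q\}}\leq\|c\|$, and H\"older's inequality proves the claim.

Let $I$ be the ideal of $A$ generated by $z_0^2$. It is the closed span of the elements $\varphi z_k^2g$ with $\varphi\in C(\mathbb T)$, $k\in\mathbb Z$, and $g\in G$. Fix $y\in\mathbb T$. Compressing $\Lambda_y$ to $\ell^p(H)$ gives a contraction $E:A\to F^p_{\red}(H)$. It sends $\varphi z_k^2g$ to $\varphi(y)z_k^2g$ if $g\in H$, and to zero otherwise. So $\Psi_n\circ E$ annihilates $I$. Since
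\[
 (z_0\sigma)^n\sigma^{-n}=z_0z_1\cdots z_{n-1},
\]
we obtain $\|(z_0\sigma)^n+I\|\geq\|\psi\|_\varrho^{-n}$. Thus $z_0\sigma+I$ has positive spectral radius and does not lie in the Jacobson radical of $A/I$. There is therefore a primitive ideal $P$ of $A$ with
\[
 z_0^2\in P,\qquad z_0\notin P.
\]

Suppose $P=\Ind_xJ$. For $c\in\ell^1(H)$, the operator $\Lambda_x(c)$ is block diagonal with respect to the cosets $\sigma^kH$, with blocks $\sigma^{-k}c\sigma^k$. Hence $c\in\Ind_xJ$ exactly when all shifts of $c$ lie in $J$. It follows that $z_k^2\in J$ for all $k$, while $z_k\notin J$ for some $k$. So $F^p_{\red}(H)/J$ has a nonzero nilpotent element. A primitive ideal of a commutative Banach algebra has quotient $\mathbb C$, and therefore $J$ is not primitive.
\end{proof}

\begin{rem}
For $p=2$, scalar coefficients, and second countable $\cG$, Theorem~A is contained in the results of Ionescu and Williams \cite{IW1,IW2}, which also provide a primitive inducing ideal. Theorem~C(2) shows that this last feature is lost for every other exponent. For $1<p<\infty$, amenability cannot be omitted from Theorem~A(1). Indeed, in an $\ell^p$ uniform Roe algebra the compact operators and the ghost operators have the same restrictions at all units of the coarse groupoid, but suitable expanders carry noncompact ghost idempotents; see \cite{ChN}.
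\end{rem}

\end{document}
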